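\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tropical invariants and the distortion of sorted projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A cloud of $n$ points in $\R^d$ can be encoded by projecting it onto several lines and sorting each projection. The best previous bounds for the distortion of this encoding were of order $n^2$. We prove the bounds $O(n\log^2 n)$ for the $1$-Wasserstein distance and $O(n\log n)$ for the $2$-Wasserstein distance, independently of $d$. In the first case we show that every choice of lines has distortion at least $n^{1-1/d-o(1)}$, so the optimal dimension-free distortion is $n^{1+o(1)}$. In the second case a gap to the known lower bound $\sqrt n$ remains. The upper bounds rest on the integrality of the slopes of a tropical rational invariant.
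\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Point clouds}
A {\em cloud} is a matrix $X\in\R^{n\times d}$, viewed as the list of its rows $x_1,\dots,x_n\in\R^d$. The symmetric group $S_n$ permutes the rows. For $p\in\{1,2\}$ the orbit space $\R^{n\times d}/S_n$ carries the metric
$$
W_p(X,Y)=\min_{\sigma\in S_n}\Big(\sum_{i=1}^n\|x_i-y_{\sigma(i)}\|^p\Big)^{1/p},
$$
where $\|\cdot\|$ is the Euclidean norm. Up to the factor $n^{1/p}$ this is the $p$-Wasserstein distance between the two empirical measures.

Throughout the paper $n\geq2$, logarithms are natural, and $C,c$ denote positive absolute constants that may change from line to line.

\subsection{Tropical invariants and sorting}
We write $a\oplus b=\max\{a,b\}$, $a\odot b=a+b$ and $a\oslash b=a-b$. The $k$-th tropical elementary symmetric polynomial $e_k(a)$ is the sum of the $k$ largest entries of $a\in\R^n$. With $e_0=0$, the differences $e_k(a)-e_{k-1}(a)$ are the entries of the decreasing rearrangement $\sort(a)$.

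Derksen \cite[\S5]{Derksen} used this fact and the rearrangement inequality to separate the orbits of any permutation group by tropical invariants. By a theorem of Balan and Tsoukanis \cite{BT} those invariants give a bi-Lipschitz embedding. Kubo \cite{Kubo} constructs such tropical coordinates for clouds. The question of how large the distortion is does not come up in \cite{Derksen}. We study it for the following well-known embedding, which can also be written in terms of the invariants $e_k$.

For a matrix $A\in\R^{d\times D}$ with columns $a_1,\dots,a_D$, put
$$
\beta_A(X)=\big(\sort(Xa_1),\dots,\sort(Xa_D)\big)\in\R^{nD}.
$$
This map was studied by Balan, Haghani and Singh \cite{BHS}. Let $C_1$ and $C_2$ be the optimal constants in
$$
C_1W_p(X,Y)\leq\|\beta_A(X)-\beta_A(Y)\|_p\leq C_2W_p(X,Y).
$$
The {\em distortion} is $\dist_p(A)=C_2/C_1$, which is infinite when $C_1=0$. Let $\Delta_p(n,d)$ be the infimum of $\dist_p(A)$ over all $D$ and all $A$. The problem is to find the rate at which $\Delta_p(n,d)$ grows with $n$.

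\subsection{Earlier work}
For $p=1$, Carri\`ere, Cuturi and Oudot \cite{CCO} compared sorted projections with optimal matchings for persistence diagrams in the plane, with a loss of order $n^2$. For $p=2$, Dym, Wellershoff, Tsoukanis, Freeman and Balan \cite{DWTFB} proved that
\begin{equation}\label{eq:known}
c\sqrt n\leq\Delta_2(n,d)\leq Cn^2\qquad(d\geq2).
\end{equation}
Their upper bound is attained with roughly $n^4d$ Gaussian directions. These are still the bounds quoted in the recent paper \cite{Tsoukanis}, and we know of no improvement. For general measures in a fixed ball, Carlier, Figalli, M\'erigot and Wang \cite{CFMW} prove sharp H\"older estimates for $p=1$. Those estimates involve the radius of the ball and do not bound $\Delta_1(n,d)$.

\subsection{Upper bounds}
Let $g$ be a standard Gaussian vector in $\R^d$ and define
$$
S_p(X,Y)=\big(\E\,\|\sort(Xg)-\sort(Yg)\|_p^p\big)^{1/p}.
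$$
This is the {\em sliced} Wasserstein distance, up to normalization. Put $\gamma=\sqrt{2/\pi}$. Our first result compares it with $W_p$.

\begin{theorem}\label{theo:1}
For every $d$ and all $X,Y\in\R^{n\times d}$ we have
\begin{align*}
\gamma^{-1}S_1(X,Y)&\leq W_1(X,Y)\leq Cn(\log n)^2\,S_1(X,Y),\\
S_2(X,Y)&\leq W_2(X,Y)\leq Cn(\log n)\,S_2(X,Y).
\end{align*}
\end{theorem}

Polynomially many directions are enough to realize these bounds.

\begin{theorem}\label{theo:2}
Let $p\in\{1,2\}$ and $D\geq Cn^{p+1}d\log^4(2nd)$, and suppose that $A\in\R^{d\times D}$ has independent standard Gaussian entries. With probability at least $1-5e^{-nd}$ we have
$$
\dist_p(A)\leq Cn(\log n)^{2/p}.
$$
\end{theorem}

For $p=2$ this saves a factor of almost $n$ over \cite{DWTFB}, both in the distortion and in the number of directions. Both theorems are proved in Section~\ref{sec:upper}.

\subsection{A matching lower bound}
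For $p=1$ no choice of directions does substantially better.

\begin{theorem}\label{theo:3}
For all sufficiently large $n$ and all $d\geq2$ we have
$$
\Delta_1(n,d)\geq n^{1-1/d}\exp\big(-C\sqrt{\log n}\,\log\log n\big).
$$
For each fixed $d\geq2$ there is a $c_d>0$ with $\Delta_1(n,d)\geq c_d\,n^{1-1/d}(\log n)^{-d-1}$.
\end{theorem}

The proof is in Section~\ref{sec:lower}. Theorems~\ref{theo:2} and~\ref{theo:3} together determine the exponent.

\begin{corollary}\label{cor:exponent}
If $d=d(n)$ tends to infinity, however slowly, then $\Delta_1(n,d)=n^{1+o(1)}$. Also $\sup_d\Delta_1(n,d)=n^{1+o(1)}$.
\end{corollary}

Corollary~\ref{cor:exponent} settles the dimension-free problem for $p=1$. We do not settle the problem for $p=2$: the gap in (\ref{eq:known}) is only reduced to $c\sqrt n\leq\Delta_2(n,d)\leq Cn\log n$. For $p=1$ and fixed $d$, the exponent is only located in the interval $[1-1/d,1]$.

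\subsection{The method}
For each direction $g$, the numbers $e_k(Xg)$ and $e_k(Yg)$ are the coefficients of two tropical polynomials in one variable. The slope $u_g$ of their quotient counts the surplus of $X$ over $Y$ in a half-space. We show that the mean square of $u_g$ bounds the mean square surplus in the cells of a random hyperplane arrangement. A surplus is an integer, so its square is at least its absolute value, and most cells must be balanced. This produces a short matching. For $p=2$ we first move every point in a new coordinate direction of its own, which smooths $u_g$.

Several ingredients are classical. The relation between half-space counts and signed sums of distances goes back at least to Alexander \cite{Alexander}; see also \cite{BF}. The representation of kernels as mixtures of Gaussians is due to Schoenberg \cite{Schoenberg}. Greedy matching along nested random partitions is a standard device \cite{Charikar,IT}. The lower bound adapts the discovery of Beck and Chen \cite{BC}, and of Chen and Travaglini \cite{CT}, that a lattice has very small half-space discrepancy in the $L^1$ norm.

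\section{Tropical invariants of clouds}\label{sec:tropical}
\subsection{The slope function}
For $a\in\R^n$ consider the tropical polynomial
$$
f_a(t)=\bigodot_{i=1}^n(t\oplus a_i)=\bigoplus_{k=0}^n e_k(a)\odot t^{\odot(n-k)}.
$$
Its left derivative at $t$ is the number of entries of $a$ that are smaller than $t$.

\begin{definition}
For $a,b\in\R^n$, the {\em slope function} $u_{a,b}:\R\to\Z$ is the left derivative of $f_a\oslash f_b$, that is,
$$
u_{a,b}(t)=\#\{i\mid a_i<t\}-\#\{i\mid b_i<t\}.
$$
When two clouds $X,Y$ are given, we write $u_g$ for $u_{Xg,Yg}$.
\end{definition}

The slope function has compact support and satisfies $|u_{a,b}|\leq n$.

\begin{lemma}\label{lem:slope}
For $a,b\in\R^n$ the following hold.
\begin{enumerate}
\item[(a)] $\int|u_{a,b}(t)|\,dt=\|\sort(a)-\sort(b)\|_1$.
\item[(b)] $\|\sort(a)-\sort(b)\|_p\leq\|a-b\|_p$ for $p=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
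We have $u_{a,b}(t)=\sum_i({\bf 1}_{a_i<t}-{\bf 1}_{b_i<t})$, and the $i$-th term has $L^1$ norm $|a_i-b_i|$. If $a$ and $b$ are both sorted, then for each $t$ all nonzero terms have the same sign. This proves (a). For unsorted vectors the triangle inequality gives (b) with $p=1$. The case $p=2$ is the rearrangement inequality $\langle\sort(a),\sort(b)\rangle\geq\langle a,b\rangle$.
\end{proof}

Let $\sigma$ be an optimal permutation for $W_p(X,Y)$ and put $z_i=x_i-y_{\sigma(i)}$. Part (b) gives
\begin{equation}\label{eq:easy}
\|\sort(Xg)-\sort(Yg)\|_p^p\leq\sum_{i=1}^n|\langle z_i,g\rangle|^p
\qquad\mbox{for all }g\in\R^d.
\end{equation}
Taking expectations, we get $S_1\leq\gamma W_1$ and $S_2\leq W_2$. These are the left inequalities of Theorem~\ref{theo:1}.

\subsection{The energy}
Let $P\subseteq\R^d$ be the set of all rows of $X$ and $Y$. For $z\in P$ define the {\em charge}
$$
\nu(z)=\#\{i\mid x_i=z\}-\#\{i\mid y_i=z\}.
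$$
For $Q\subseteq P$ we put $\nu(Q)=\sum_{z\in Q}\nu(z)$. All these numbers are integers, and $\nu(P)=0$.

\begin{definition}
The {\em energy} of the pair $X,Y$ is
$$
\cE(X,Y)=-\sum_{z,w\in P}\nu(z)\nu(w)\|z-w\|.
$$
\end{definition}

\begin{lemma}\label{lem:energy}
We have $\cE(X,Y)=\sqrt{2\pi}\;\E\int u_g(t)^2\,dt$.
\end{lemma}
\begin{proof}
Since $\nu(P)=0$, we can write
$$
u_g(t)^2=-\frac12\sum_{z,w\in P}\nu(z)\nu(w)\big({\bf 1}_{\langle z,g\rangle<t}-{\bf 1}_{\langle w,g\rangle<t}\big)^2.
$$
The integral of the last square over $t$ is $|\langle z-w,g\rangle|$, whose expectation is $\gamma\|z-w\|$. Finally, $2/\gamma=\sqrt{2\pi}$.
\end{proof}

\begin{lemma}\label{lem:kernel}
For every $\lambda>0$ we have
$$
\sum_{z,w\in P}\nu(z)\nu(w)e^{-\lambda\|z-w\|}\leq\lambda\,\cE(X,Y).
$$
\end{lemma}
\begin{proof}
For $s>0$ let
$$
G(s)=\sum_{z,w\in P}\nu(z)\nu(w)e^{-s\|z-w\|^2}=\E\,\Big|\sum_{z\in P}\nu(z)e^{i\sqrt{2s}\langle z,g\rangle}\Big|^2\geq0.
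$$
For $r\geq0$ we have the standard formulas
$$
r=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-e^{-sr^2}}{s^{3/2}}\,ds,\qquad
e^{-\lambda r}=\frac\lambda{2\sqrt\pi}\int_0^\infty\frac{e^{-sr^2}e^{-\lambda^2/(4s)}}{s^{3/2}}\,ds.
$$
The first formula and $\nu(P)=0$ give $\cE(X,Y)=\frac1{2\sqrt\pi}\int_0^\infty G(s)s^{-3/2}\,ds$. By the second, the sum in the lemma is $\lambda$ times the same integral with the additional factor $e^{-\lambda^2/(4s)}\leq1$.
\end{proof}

\section{From energy to matchings}\label{sec:matching}
\subsection{Random partitions}
We keep the notation $P$ and $\nu$.

\begin{lemma}\label{lem:partition}
There is a random family of partitions $\cP(\lambda)$ of $P$, indexed by $\lambda>0$, with the following properties.
\begin{enumerate}
\item[(a)] If $\lambda'>\lambda$, then $\cP(\lambda')$ refines $\cP(\lambda)$.
\item[(b)] Two points $z,w$ lie in the same cell of $\cP(\lambda)$ with probability $e^{-\lambda\|z-w\|}$.
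\item[(c)] $\E\sum_{Q\in\cP(\lambda)}|\nu(Q)|\leq\lambda\,\cE(X,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a nonempty proper subset $T\subset P$, let $\omega(T)$ be $\gamma^{-1}$ times the expected length of the set of all $t\in\R$ with $\{z\in P\mid\langle z,g\rangle<t\}=T$. The sum of $\omega(T)$ over all $T$ that contain exactly one of $z$ and $w$ is
$$
\gamma^{-1}\,\E\,|\langle z-w,g\rangle|=\|z-w\|.
$$
Give each $T$ an independent exponential clock of rate $\omega(T)$. Let $\cP(\lambda)$ be the partition generated by the sets whose clocks have rung by time $\lambda$. Then (a) and (b) hold.

Because $\nu(Q)$ is an integer, we have $|\nu(Q)|\leq\nu(Q)^2$. By (b),
$$
\E\sum_{Q\in\cP(\lambda)}\nu(Q)^2=\sum_{z,w\in P}\nu(z)\nu(w)e^{-\lambda\|z-w\|}.
$$
Now (c) follows from Lemma~\ref{lem:kernel}.
\end{proof}

\subsection{The greedy matching}
Let $J=\lceil\log_2n\rceil$ and $\ell=\log\big(16n^2(J+1)\big)$. Both $J+1$ and $\ell$ are at most $C\log n$. The next proposition holds in every dimension, with the same constants.

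\begin{proposition}\label{prop:matching}
For all clouds $X,Y$ of $n$ points we have
$$
W_1(X,Y)\leq16\,\ell\,(J+1)\,\cE(X,Y)\qquad\mbox{and}\qquad W_2(X,Y)\leq16\,\ell\,\cE(X,Y).
$$
\end{proposition}
\begin{proof}
It suffices to prove the inequalities with $\cE(X,Y)$ replaced by an arbitrary positive number $M\geq\cE(X,Y)$. For $j=0,1,\dots,J$ put $\lambda_j=2^j/(8M)$ and $\cP_j=\cP(\lambda_j)$.

We match rows of $X$ with rows of $Y$ in stages $j=J,J-1,\dots,0$. At stage $j$, inside each cell of $\cP_j$, we match as many of the remaining rows as possible. By Lemma~\ref{lem:partition}(a), every pair matched so far lies in a single cell of $\cP_j$. So a cell $Q$ contains exactly $|\nu(Q)|$ unmatched rows after stage $j$. The number of unmatched rows of $X$ at that time is
$$
U_j=\frac12\sum_{Q\in\cP_j}|\nu(Q)|.
$$
Lemma~\ref{lem:partition}(c) gives $\E\,U_j\leq2^j/16$. Put $U_{J+1}=n$. At most $U_{j+1}$ pairs are created at stage $j$, and $\E\,U_{j+1}\leq2^j$ for $0\leq j\leq J$.

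Fix $p\in\{1,2\}$ and let $K_p=\sum_{j=0}^J2^{j(1-p)}$, so that $K_1=J+1$ and $K_2\leq2$. Consider the three events
\begin{enumerate}
\item[(i)] $U_0=0$;
\item[(ii)] for every $j$, each cell of $\cP_j$ has diameter at most $\ell/\lambda_j$;
\item[(iii)] $\sum_{j=0}^J2^{-jp}U_{j+1}\leq2K_p$.
\end{enumerate}
Since $U_0$ is an integer, (i) fails with probability at most $1/16$. There are at most $2n^2$ pairs of points in $P$, so by Lemma~\ref{lem:partition}(b) the event (ii) fails with probability at most $2n^2(J+1)e^{-\ell}=1/8$. By Markov's inequality, (iii) fails with probability at most $1/2$.

Hence all three events hold for some outcome. For that outcome the matching is perfect, and
$$
W_p(X,Y)^p\leq\sum_{j=0}^JU_{j+1}\Big(\frac{8M\ell}{2^j}\Big)^p\leq2K_p\,(8M\ell)^p.
$$
This gives both inequalities.
\end{proof}

\section{Upper bounds for the distortion}\label{sec:upper}
\subsection{Smoothing in new coordinates}
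For $p=2$ the energy itself can be too large. If $X$ and $Y$ each consist of $n$ copies of one point, at distance $1$ from each other, then $\cE(X,Y)=2n^2$ while $S_2(X,Y)=\sqrt n$. We avoid this by passing to a larger space.

Let ${\bf e}_1,\dots,{\bf e}_{2n}$ be the standard basis of $\R^{2n}$. For $\delta>0$ define clouds $X^\delta,Y^\delta$ in $\R^{d+2n}$ with rows
$$
x_i^\delta=(x_i,\delta{\bf e}_i),\qquad y_i^\delta=(y_i,\delta{\bf e}_{n+i}).
$$
Forgetting the new coordinates does not increase distances, so
\begin{equation}\label{eq:lift}
W_2(X,Y)\leq W_2(X^\delta,Y^\delta).
\end{equation}
We write $\varphi_\delta$ for the density of the centered normal distribution with variance $\delta^2$, and $\Phi$ for the standard normal distribution function.

\begin{lemma}\label{lem:lift}
We have
$$
\cE(X^\delta,Y^\delta)\leq\sqrt2\,n\Big(\frac{S_2(X,Y)^2}{2\delta}+2\delta\Big).
$$
\end{lemma}
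\begin{proof}
Write a standard Gaussian vector in $\R^{d+2n}$ as $(g,h)$ and fix $g$. The slope function of the new clouds is
$$
v(t)=\sum_{i=1}^n{\bf 1}_{\langle x_i,g\rangle+\delta h_i<t}-\sum_{i=1}^n{\bf 1}_{\langle y_i,g\rangle+\delta h_{n+i}<t}.
$$
For each $t$ this is a signed sum of $2n$ independent indicators, and its mean over $h$ is $(u_g*\varphi_\delta)(t)$. The variance of one indicator, integrated over $t$, is
$$
\delta\int\Phi(s)(1-\Phi(s))\,ds=\frac\delta2\,\E|h_1-h_2|=\frac\delta{\sqrt\pi}.
$$
Therefore
$$
\E_h\int v(t)^2\,dt=\|u_g*\varphi_\delta\|_{L^2}^2+\frac{2n\delta}{\sqrt\pi}.
$$
By Young's inequality, Lemma~\ref{lem:slope}(a) and the Cauchy--Schwarz inequality,
$$
\|u_g*\varphi_\delta\|_{L^2}^2\leq\|u_g\|_{L^1}^2\,\|\varphi_\delta\|_{L^2}^2\leq\frac{n\,\|\sort(Xg)-\sort(Yg)\|_2^2}{2\sqrt\pi\,\delta}.
$$
Take the expectation over $g$ and apply Lemma~\ref{lem:energy} in $\R^{d+2n}$.
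\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
The left inequalities follow from (\ref{eq:easy}).

We have $u_g^2\leq n|u_g|$, so Lemmas~\ref{lem:slope}(a) and~\ref{lem:energy} give $\cE(X,Y)\leq\sqrt{2\pi}\,nS_1(X,Y)$. Proposition~\ref{prop:matching} now proves the case $p=1$.

For $p=2$, combine (\ref{eq:lift}), Proposition~\ref{prop:matching} and Lemma~\ref{lem:lift}, and let $\delta$ tend to $S_2(X,Y)/2$. The result is
$$
W_2(X,Y)\leq32\sqrt2\,\ell\,n\,S_2(X,Y).\qedhere
$$
\end{proof}

\subsection{Finitely many directions}
The passage to finitely many directions is a sampling argument. It uses three known facts.
\begin{enumerate}
\item[(F1)] A list of $M$ real polynomials of degree at most $2$ in $v$ variables takes at most $(CM)^v$ sign vectors in $\{-,0,+\}^M$ (see \cite{Warren,PR}).
\item[(F2)] Let ${\mathcal C}$ be a countable family of events, and let $\Pi(m)$ be the largest number of subsets that ${\mathcal C}$ cuts out of $m$ points. Let $\PP_D$ be the empirical measure of $D$ independent samples from $\PP$, and let $\eta>0$. With probability at least $1-4\Pi(2D)e^{-D\eta^2/4}$, every $B\in{\mathcal C}$ satisfies $\PP_D(B)\geq\PP(B)-\eta\sqrt{\PP(B)}$ (see \cite[Theorem~5.1]{BBL}).
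\item[(F3)] The operator norm of a standard Gaussian $d\times D$ matrix exceeds $\sqrt D+\sqrt d+t$ with probability at most $e^{-t^2/2}$ (see \cite[Theorem~II.13]{DS}).
\end{enumerate}

Fix $p$ and put $F_{X,Y}(g)=\|\sort(Xg)-\sort(Yg)\|_p^p$. Let ${\mathcal C}$ be the family of all sets $\{g\mid F_{X,Y}(g)>\tau\}$, where $\tau$ and the entries of $X$ and $Y$ are rational.

\begin{lemma}\label{lem:growth}
For this family we have $\log\Pi(m)\leq Cnd\log(2nm)$.
\end{lemma}
\begin{proof}
Fix $g_1,\dots,g_m$. Consider the forms $\langle z-w,g_j\rangle$, where $z$ and $w$ run through the $2n$ rows. They are linear in $(X,Y)$, and there are at most $2n^2m$ of them up to sign. By (F1) they have at most $(Cn^2m)^{2nd}$ sign vectors. Once the sign vector is fixed, each $F_{X,Y}(g_j)-\tau$ is a polynomial of degree at most $2$ in $(X,Y,\tau)$. By (F1) again, these $m$ polynomials have at most $(Cm)^{2nd+1}$ sign vectors. The product of the two bounds is a bound for $\Pi(m)$.
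\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
By Theorem~\ref{theo:1} there is a number $\kappa=c\,n^{-p}(\log n)^{-2}\leq1$ such that $S_p^p\geq\kappa W_p^p$ for all pairs of clouds. Put
$$
T=4\log(16/\kappa),\qquad\eta^2=\kappa/(4T).
$$
Then $\eta^{-2}\leq Cn^p(\log n)^3$. If the constant in the hypothesis on $D$ is large enough, Lemma~\ref{lem:growth} gives $D\eta^2/4\geq\log\Pi(2D)+nd$, and we also have $D\geq16nd$. By (F2) and (F3), with probability at least $1-5e^{-nd}$ we have $\|A\|_{\rm op}\leq2\sqrt D$ and
\begin{equation}\label{eq:relative}
\PP_D(B)\geq\PP(B)-\eta\sqrt{\PP(B)}\geq\tfrac12\PP(B)-\tfrac12\eta^2\qquad\mbox{for all }B\in{\mathcal C}.
\end{equation}
Here $\PP_D$ is the empirical measure of the columns of $A$. Assume that these inequalities hold.

For $z\in\R^d$ we have $\|A^{\sf T}z\|_p\leq D^{1/p-1/2}\|A^{\sf T}z\|_2\leq2D^{1/p}\|z\|$. So (\ref{eq:easy}) shows that $C_2\leq2D^{1/p}$.

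For the lower constant, let $X,Y$ be rational clouds with $W_p(X,Y)>0$, and put $h=F_{X,Y}/W_p(X,Y)^p$. Then $\E\,h\geq\kappa$. By (\ref{eq:easy}), $h$ is bounded by a convex combination of random variables, each distributed as $|\xi|^p$ with $\xi$ standard normal. Jensen's inequality gives $\E\,e^{h/4}\leq\E\,e^{|\xi|^p/4}\leq2$. Hence
$$
\int_T^\infty\PP(h>\tau)\,d\tau\leq8e^{-T/4}=\kappa/2.
$$
By right continuity in the threshold, (\ref{eq:relative}) holds for all the sets $\{h>\tau\}$ with $\tau\in\R$. We obtain
$$
\frac1D\sum_{k=1}^Dh(a_k)\geq\int_0^T\PP_D(h>\tau)\,d\tau\geq\frac12\Big(\kappa-\frac\kappa2\Big)-\frac{T\eta^2}2=\frac\kappa8.
$$
This says that $\|\beta_A(X)-\beta_A(Y)\|_p^p\geq(D\kappa/8)\,W_p(X,Y)^p$. By continuity the same is true for all real clouds. We conclude that
$$
\dist_p(A)\leq2(8/\kappa)^{1/p}\leq Cn(\log n)^{2/p}.\qedhere
$$
\end{proof}

\section{Lower bounds for the distortion}\label{sec:lower}
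\subsection{Reduction to Gaussian directions}
One bad pair of clouds for the sliced distance gives a lower bound for every matrix $A$.

\begin{lemma}\label{lem:rotate}
If $W_1(X,Y)>0$, then $\Delta_1(n,d)\geq\gamma\,W_1(X,Y)/S_1(X,Y)$.
\end{lemma}
\begin{proof}
Let $A\neq0$ have columns $a_k$, and put $L=\sum_k\|a_k\|/\E\|g\|$. Let $U\in O(d)$ be uniformly random. Then $Ua_k$ is uniform on the sphere of radius $\|a_k\|$. Since sorting is positively homogeneous,
$$
\E\,\|\beta_A(XU)-\beta_A(YU)\|_1=L\,S_1(X,Y).
$$
We also have $W_1(XU,YU)=W_1(X,Y)$. It follows that
$$
C_1W_1(X,Y)\leq L\,S_1(X,Y)\leq C_2W_1(X,Y)
$$
for every pair of clouds. Apply the second inequality to the zero cloud and a cloud whose only nonzero row is a unit vector. This gives $L\gamma\leq C_2$. The first inequality, for the given pair, then proves the lemma.
\end{proof}

\subsection{The checkerboard}
Let $N\geq2$ be even and put
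$$
K(\xi)=\sum_{a=0}^{N-1}(-1)^ae^{-ia\xi}=\frac{1-e^{-iN\xi}}{1+e^{-i\xi}},\qquad B=5(1+\log N).
$$
The function $|K|$ is even and $2\pi$-periodic. The quotient formula, and the grouping of consecutive terms in the sum, show that
\begin{equation}\label{eq:K}
|K(\xi)|\leq\min\Big\{N,\ \frac1{|\cos(\xi/2)|},\ \frac{N|\xi|}2\Big\}.
\end{equation}

\begin{lemma}\label{lem:dirichlet}
If $\xi$ is standard normal and $\lambda\neq0$, then $\E\,|K(\lambda\xi)|\leq B$ and $\E\,|\xi|\,|K(\lambda\xi)|\leq2B$.
\end{lemma}
\begin{proof}
We may assume that $\lambda>0$. For $0\leq t\leq2\pi$ we have $|\cos(t/2)|\geq|t-\pi|/\pi$. So (\ref{eq:K}) gives
$$
\int_0^{2\pi}|K(t)|\,dt\leq2\int_0^\pi\min\{N,\pi/t\}\,dt=2\pi(1+\log N).
$$
The density $\varphi_\lambda$ decreases on $(0,\infty)$ and satisfies $\varphi_\lambda(t)\leq1/(t\sqrt{2\pi e})$. Therefore
$$
\sum_{m=0}^\infty\varphi_\lambda\Big(\frac\pi2+2\pi m\Big)\leq\frac2{\pi\sqrt{2\pi e}}+\frac1{4\pi}\leq\frac14.
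$$
On $[-\pi/2,\pi/2]$ we have $|K|\leq\sqrt2$. Cut the rest of the line into intervals of length $2\pi$. We get
$$
\E\,|K(\lambda\xi)|\leq\sqrt2+2\cdot\tfrac14\cdot2\pi(1+\log N)\leq B.
$$
For the second bound, use $|t|\varphi_1(t)\leq2\varphi_{\sqrt2}(t)$ and apply the first bound to $\sqrt2\lambda$.
\end{proof}

Suppose that $2\leq k\leq d$ and $N^k\leq2n$. We view $P=\{0,1,\dots,N-1\}^k$ as a subset of $\R^d$. Let $X$ consist of the points of $P$ with even coordinate sum, and let $Y$ consist of those with odd coordinate sum. Append $n-N^k/2$ copies of the origin to both clouds. The charge of $z\in P$ is then $\nu(z)=(-1)^{z_1+\cdots+z_k}$.

\begin{proposition}\label{prop:checker}
These clouds satisfy $W_1(X,Y)\geq N^k/2$ and $S_1(X,Y)\leq Nk^2B^{k+1}$.
\end{proposition}
\begin{proof}
Distinct points of $P$ have distance at least $1$, so the function $\nu/2$ is $1$-Lipschitz on $P$. Its sums over the rows of $X$ and of $Y$ differ by $N^k/2$. This proves the first inequality.

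Only the first $k$ coordinates of $g$ matter, so we take $g\in\R^k$. The function $u_g$ is supported on an interval of length at most $N\|g\|_1$. Its Fourier transform is
$$
\widehat u_g(\lambda)=\int u_g(t)e^{-i\lambda t}\,dt=\frac1{i\lambda}\prod_{j=1}^kK(\lambda g_j).
$$
Put $\delta=N^{-k}$. Convolution with $\varphi_\delta$ changes a unit step function by $\gamma\delta$ in $L^1$. As $u_g$ is a signed sum of $N^k$ unit steps, we have $\|u_g-u_g*\varphi_\delta\|_{L^1}\leq1$. Bound $u_g*\varphi_\delta$ on the support of $u_g$ by Fourier inversion. This gives
\begin{equation}\label{eq:fourier}
\|u_g\|_{L^1}\leq1+\frac N{2\pi}\int\|g\|_1\,|\widehat u_g(\lambda)|\,e^{-\delta^2\lambda^2/2}\,d\lambda.
\end{equation}

We estimate the expectation of the integral in two ranges. By (\ref{eq:K}) we have $|\widehat u_g(\lambda)|\leq N^k|g_1|/2$. So the range $|\lambda|\leq\delta$ contributes at most $\E\,\|g\|_1|g_1|\leq k$.

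In the range $|\lambda|>\delta$, Lemma~\ref{lem:dirichlet} and the independence of $g_1,\dots,g_k$ give
$$
\E\,\|g\|_1\,|\widehat u_g(\lambda)|\leq\frac{2kB^k}{|\lambda|}.
$$
Splitting at $|\lambda|=1/\delta$, we find
$$
\int_{|\lambda|>\delta}e^{-\delta^2\lambda^2/2}\,\frac{d\lambda}{|\lambda|}\leq2(2k\log N+1)\leq kB.
$$
By Lemma~\ref{lem:slope}(a) and (\ref{eq:fourier}),
$$
S_1(X,Y)\leq1+\frac N{2\pi}\big(k+2k^2B^{k+1}\big)\leq Nk^2B^{k+1}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:3}]
Suppose that $2\leq k\leq d$ and $(2n)^{1/k}\geq4$. Let $N$ be the largest even integer that is at most $(2n)^{1/k}$. Then $N\geq\frac12(2n)^{1/k}$ and $B\leq C\log n$. Lemma~\ref{lem:rotate} and Proposition~\ref{prop:checker} give
\begin{equation}\label{eq:lower}
\Delta_1(n,d)\geq\frac{\gamma N^{k-1}}{2k^2B^{k+1}}\geq\frac{n^{1-1/k}}{(C\log n)^{k+1}}.
\end{equation}
For fixed $d$ and large $n$ we take $k=d$. The remaining finitely many $n$ are covered by decreasing $c_d$, since $\Delta_1\geq1$. This proves the second statement.

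For the first statement take $k=\min\{d,\lfloor\sqrt{\log n}\rfloor\}$, which is admissible once $n$ is large. Then $n^{-1/k}\geq n^{-1/d}\exp(-2\sqrt{\log n})$, and the last denominator in (\ref{eq:lower}) is at most $\exp(C\sqrt{\log n}\,\log\log n)$.
\end{proof}

\subsection{The remaining gap for $p=2$}
We do not know which of the exponents between $1/2$ and $1$ is correct for $\Delta_2$. We end by ruling out one kind of example. Let $H(X,Y)$ be the Hausdorff distance between the sets of rows of $X$ and $Y$.

\begin{proposition}
We have $H(X,Y)\leq2\sqrt{2n\log(2n)}\;S_2(X,Y)$.
\end{proposition}
\begin{proof}
By symmetry we may assume that all rows of $Y$ have distance at least $r=H(X,Y)>0$ from $x_1$. Put $s=r/\sqrt{2\log(2n)}$ and
$$
f(z)=e^{-\|z-x_1\|^2/(2s^2)}=\E\,\cos\big(\langle z-x_1,g\rangle/s\big).
$$
Then $\sum_if(x_i)-\sum_if(y_i)\geq1-n/(2n)=1/2$. For fixed $g$, the cosine is a $(1/s)$-Lipschitz function of $\langle z,g\rangle$. Pairing the entries of $\sort(Xg)$ with those of $\sort(Yg)$ shows that the same difference is at most $S_1(X,Y)/s$. Hence $s\leq2S_1(X,Y)\leq2\sqrt n\,S_2(X,Y)$.
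\end{proof}

So pairs of clouds for which $W_2$ is comparable to $H$ have $W_2/S_2=O(\sqrt{n\log n})$. They cannot improve the exponent $1/2$ in (\ref{eq:known}).

\end{document}
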